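# SHIFT@LHC with an Angular-Momentum Tag: Stronger Limits on Long-Lived Particles and a Bound on the Ultimate Reach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The SHIFT proposal places a gas target 160 m from CMS and searches for long-lived particles as a peak on a large dimuon background. We show that this background can be removed using each muon's orbital angular momentum about the target. For muons from standard model decays, this quantity obeys bounds that do not depend on their production spectrum. We compare with the original search at its most favorable Dark Photon point, a mass of 15 GeV and cτ = 100 m, using its published background yields and a power-law mass spectrum. With the same target, luminosity and treatment of muons, the expected cross-section limit improves by a factor of at least 76. The reported factor of 150 over the inclusive CMS reference analysis then becomes more than 10⁴. The improvement is at least 38 with Gaussian multiple scattering, and at least 3.3 in a pessimistic model of hard scattering in the rock. We also derive an acceptance bound valid for every target position and boost. Without scattering, the new selection comes within a factor of about 2.3 of the best limit this bound allows. All results are analytic.

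## 1 Introduction

Particles with masses of tens of GeV and very long lifetimes are hard to find at the LHC, because most of them leave the detector before decaying. Niedziela [1] proposed to produce them on a gas target far upstream of CMS and to use the intervening space as a decay volume. This setup, SHIFT, was reported to improve on a collider-mode reference analysis by factors of up to 150 for Dark Photons and 1000 for a Hidden Valley model. It has since been studied as a neutrino source [2]. To our knowledge, Ref. [1] remains its best published projection for masses of 11–60 GeV.

That projection is a bump hunt over almost 10⁶ background events. Ref. [1] names the vertex position as a possible further handle but does not use it. Impact-parameter and pointing requirements are standard in displaced dimuon searches [3, 4] and beam-dump studies [5]. Their value at SHIFT is not obvious, since the muons may come from hadrons decaying anywhere along the path and then cross up to 160 m of rock. Scattering of signal muons in rock has been considered for other layouts [6, 7], and the dependence of decay probabilities on geometry is discussed in Refs. [8, 9].

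In this paper we weight the impact parameter by the muon momentum, which turns it into an angular momentum. The background can then be bounded without knowing its kinematics, both for hadron decays and for scattering. We derive the resulting gain in sensitivity. We then show that little more is available from any search requiring both decay muons at the same luminosity.

## 2 Experimental setup and assumptions

### 2.1 Fixed target and luminosity

We keep the configuration of Ref. [1]. A 6.8 TeV beam strikes a point-like proton target at z = 0, the detector is at z = L = 160 m, and the integrated luminosity is 𝓛 = 7.15 fb⁻¹. A muon needs at least 30 GeV, and at least 1 GeV plus 0.5 GeV per meter of rock crossed. As in Ref. [1], reconstruction is perfect, and magnetic fields and secondary interactions are neglected.

We represent the detector by a disc of radius R = 7.5 m and use small-angle kinematics, since the center-of-mass boost is γ ≈ 60. For the efficiencies in Sec. 4, the disc is centered on the signal particle's line of flight. Section 3.1 checks this simplification against the simulation in Ref. [1].

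### 2.2 Signal and background

The signal is a narrow neutral particle of mass m and proper decay length cτ, produced at the target and decaying to two muons. We denote by σ its production cross-section times the dimuon branching fraction. Unless stated otherwise, the decay distribution is 1 + cos²θ\*, as for a Dark Photon produced by quark annihilation.

Table 1 of Ref. [1] gives 7×10⁴ Drell–Yan and 8×10⁵ QCD events between 11 and 60 GeV. The mass requirement retains 10⁻⁵ of the QCD sample, so about 8×10¹⁰ lighter pairs also reach the detector. Scattering can move these into the signal region. We therefore test our selection against **N₀ = 10¹¹ pairs with arbitrary kinematics**.

The background shape is needed only to evaluate the original bump hunt. For this we assume dN/dm ∝ m⁻ⁿ above 11 GeV, with any index 3 ≤ n ≤ 8.

### 2.3 Muon propagation

We consider three models.

- **Model I** is that of Ref. [1], in which surviving muons are undeflected. Light hadrons may decay anywhere along the path. Heavy-flavor hadrons and τ leptons decay within the first meter.
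- **Model II** adds Gaussian multiple scattering. For 160 m of rock, or 1600 radiation lengths, the Highland formula [10] gives a total momentum kick of width σ_Q = 13.6 MeV × 40 × (1 + 0.038 ln 1600) = 0.70 GeV per transverse component. Our bounds also hold if part of the path is air.
- **Model III** fills the whole path with rock, so that all hadrons decay or stop within 1 m [1]. On top of the Gaussian core it adds independent, azimuthally symmetric hard kicks q > 1 GeV, with a cross-section per nucleon dσ/dq² = 4πα²W/q⁴.

In deep-inelastic scattering, W is a weighted integral of F₂ dx/x over x > 2q²/(m_N E). For the relevant q ≈ 4.5 GeV it is roughly 0.8 at E = 1 TeV, and it is smaller at lower energies. We set W = 1, which amounts to treating all 10¹¹ background pairs as TeV muons.

Acceptance is evaluated before scattering, which displaces a 450 GeV muon by only about 15 cm.

## 3 Event selections

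### 3.1 Angular and lifetime acceptance

A longer baseline gives more decays, but the muons from early decays miss the detector. This limits the acceptance A per produced particle. For any target distance, boost and direction of flight,

$$
A\le \frac{\ell_{\max}}{c\tau},\qquad
\ell_{\max}=\begin{cases}\left(\frac{\pi}{2}-1\right)R=4.3\ \text{m} & \text{isotropic decay},\\[4pt] \frac{9\pi-20}{16}\,R=3.9\ \text{m} & 1+\cos^2\theta^*.\end{cases}
\tag{3.1}
$$

To derive this, consider a decay at a distance d before the detector, and write ζ = d/γ and cos θ\* = tanh ξ. The muons leave on opposite sides of the parent direction, at angles e^{∓ξ}/γ. They cross the detector plane at distances ζe^{∓ξ} from the point **x**₀ at which the parent was aimed.

If both muons are inside the disc, so is **x**₀. The line through the two hits defines a chord, which **x**₀ divides into segments a₁ and a₂. By the intersecting-chords theorem,

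$$a_1a_2=R^2-|\mathbf x_0|^2\le R^2 .$$

Acceptance requires ln(ζ/a₁) ≤ ξ ≤ ln(a₂/ζ). This interval is empty for ζ > R, and otherwise has length at most 2 ln(R/ζ).

The density of ξ is ½(1 − tanh²ξ) for isotropic decays and ⅜(1 − tanh⁴ξ) for vector decays. Both are even and decrease with |ξ|, so the centered interval has the largest probability. The acceptance at given ζ is therefore at most

$$
P(\zeta)=t\ \ \text{(isotropic)},\qquad P(\zeta)=\frac{3t+t^3}{4}\ \ \text{(vector)},\qquad t=\frac{R^2-\zeta^2}{R^2+\zeta^2},
\tag{3.2}
$$

with equality for **x**₀ = 0.

The decay probability per unit ζ never exceeds 1/cτ. Substituting ζ = R tan(φ/2), so that t = cos φ, gives

$$\int_0^R t\,d\zeta=\left(\tfrac{\pi}{2}-1\right)R,\qquad \int_0^R t^3\,d\zeta=\left(\tfrac{3\pi}{4}-2\right)R .$$

Equation (3.1) follows.

As a check, we fold the vector form of Eq. (3.2) with the decay law at γ = 60 and L = 160 m. The acceptances are 0.70 for prompt decays, 0.21 for cτ = 10 m and 2.4×10⁻³ for cτ = 1000 m. The simulation of the full cylinder gives 0.6, 0.2 and 3×10⁻³ for a 30 GeV Dark Photon (Table 2 of Ref. [1]).

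### 3.2 Angular momentum about the target

For a muon at transverse position **x** and longitudinal position z, define

$$
\mathbf K=\frac{z\,\mathbf p_T-p_z\,\mathbf x}{L}.
\tag{3.3}
$$

This is the transverse orbital angular momentum about the target, rotated by 90° and divided by L. It is constant in free flight, and it is measured by extrapolating the track to the target plane.

Suppose the muon descends from a chain of ancestors that starts at the target. Let ancestor j travel a distance ℓ_j with slope **θ**_j. The muon is born at **x** = Σℓ_j**θ**_j and z = Σℓ_j, so

$$
\mathbf K=\sum_j\frac{\ell_j}{L}\,\boldsymbol\kappa_j,\qquad \boldsymbol\kappa_j=p_z(\boldsymbol\theta_\mu-\boldsymbol\theta_j).
\tag{3.4}
$$

Here **κ**_j is the muon momentum transverse to the direction of ancestor j. It is invariant under boosts along that direction, so it cannot exceed the maximum muon momentum in the ancestor's rest frame.

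For pions and kaons that maximum is below m_K/2 = 0.25 GeV. A hyperon of mass M must leave a nucleon behind, which gives (M² − m_p²)/2M ≤ 0.573 GeV. For heavy flavors the maximum is below 3.2 GeV, but their flight contributes at most 3.2/160 = 0.02 GeV. Before scattering, every background muon therefore satisfies

$$
|\mathbf K|<0.6\ \text{GeV}\quad\text{(models I, II)},\qquad |\mathbf K|\le 0.02\ \text{GeV}\quad\text{(model III)}.
\tag{3.5}
$$

The one-meter assumption is not delicate. To reach 0.6 GeV on its own, a b hadron would have to fly 30 m, which is almost 50 decay lengths even at the full beam energy.

For a signal decay at z = uL, Eq. (3.4) gives

$$
\mathbf K_1=-\mathbf K_2,\qquad |\mathbf K_{1,2}|=\tfrac12\,m\,u\sin\theta^* ,
\tag{3.6}
$$

independently of the boost. We define **D** = (**K**₁ − **K**₂)/2 and **Σ** = **K**₁ + **K**₂, and tag events with |**D**| ≥ k₀. No mass requirement is applied.

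In model I, the choice k₀ = 0.6 GeV leaves **no background**.

### 3.3 Muon interactions with the surroundings

By Eq. (3.3), a kick **q** at z = uL changes **K** by u**q**, whatever the muon's energy and direction. This makes the following bounds independent of the background spectrum.

**Model II.** Each component of **K** acquires a variance of at most

$$\sigma_K^2=\sigma_Q^2\int_0^1u^2\,du=0.163\ \text{GeV}^2 .$$

The variance of each component of **D** is at most σ_D² = σ_K²/2. With k₀ = 2.75 GeV, Eq. (3.5) and the tail of a two-dimensional Gaussian bound the tagged background by

$$
B\le N_0\exp\left[-\frac{(k_0-0.6\ \text{GeV})^2}{2\sigma_D^2}\right]=10^{11}\,e^{-28.3}\approx0.05 .
\tag{3.7}
$$

**Model III.** Real scattering is not Gaussian this far into the tail, which is the reason for the third model. Here we require |**D**| ≥ 4.5 GeV and |**Σ**| ≤ ρ = 1 GeV.

The rock contains 2.55×10²⁸ nucleons per cm². Hard kicks thus form a Poisson process with intensity λ du d²q/(πq⁴), where λ = 6.65×10⁻³ GeV². Their mean number per muon is n̄ = 6.65×10⁻³. Changing variables to **h** = u**q** and integrating over u bounds the intensity in **h** by Λ/(πh⁴), with Λ = λ/3.

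For j kicks, |**h**₁ + … + **h**_j|⁴ ≤ j³Σ|**h**_i|⁴. The density of the summed hard contribution **H** ≠ 0 is therefore at most

$$
\frac{\Lambda}{\pi H^4}\sum_{j\ge1}\frac{j^4\,\bar n^{\,j-1}}{j!}\le1.054\,\frac{\Lambda}{\pi H^4}.
\tag{3.8}
$$

We convolve this with the Gaussian density g(**y**), splitting the integral at y = K/2. In the inner region, w = y²/K² ≤ ¼, and the azimuthal average is

$$\left\langle|\mathbf K-\mathbf y|^{-4}\right\rangle=\frac{1+w}{K^4(1-w)^3}\le\frac{1+8w}{K^4}.$$

The inequality follows from convexity in w. The outer region contributes at most n̄ g(K/2), and muons with no hard kick contribute at most g(K). Since ⟨y²⟩ = 2σ_K², the density of the total scattering contribution obeys

$$
f(K)\le1.054\,\frac{\Lambda}{\pi K^4}\left(1+\frac{16\sigma_K^2}{K^2}\right)+\bar n\,g(K/2)+g(K)\le1.25\,\frac{\Lambda}{\pi K^4}
\tag{3.9}
$$

for K ≥ 3.96 GeV. The last step holds at 3.96 GeV, and K⁴ times each term is decreasing beyond that point.

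Now subtract the decay offsets allowed by Eq. (3.5). The scattering contributions of a tagged pair must have D ≥ 4.48 GeV, and **Σ** must lie in a disc of area πρ² within which Σ/2 ≤ 0.52 GeV. Both muons are then in the range of Eq. (3.9), and K₁K₂ ≥ D² − Σ²/4.

The two muons scatter independently, and the change of variables to (**D**, **Σ**) has unit Jacobian. With momenta in GeV,

$$
B\le N_0\left(\frac{1.25\Lambda}{\pi}\right)^2\pi\rho^2\int_{4.48}^\infty\frac{2\pi D\,dD}{(D^2-0.52^2)^4}
=\frac{N_0\,(1.25\Lambda)^2\rho^2}{3\,(4.48^2-0.52^2)^3}\approx33 .
\tag{3.10}
$$

This counts the background at all masses together.

## 4 Results

### 4.1 Selection efficiency

First take u uniform on [0, 1], and define r = 2k₀/m. From Eq. (3.6), the tag efficiency without scattering is

$$
\epsilon_0(r)=\int_0^{\sqrt{1-r^2}}\frac34(1+t^2)\left(1-\frac{r}{\sqrt{1-t^2}}\right)dt
=\left(1+\frac{r^2}{8}\right)\sqrt{1-r^2}-\frac98\,r\arccos r .
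\tag{4.1}
$$

This is the model I efficiency, ε_I.

With Gaussian scattering, we count only decays whose true D exceeds k₀. Each passes with probability at least Φ((D − k₀)/σ_D), where Φ is the normal distribution function. Equation (4.1) gives −ε₀′ ≤ (9/8) arccos r, so the density of D above k₀ is at most (9/4m) arccos r. Integrating the loss over D gives

$$
\epsilon_{\rm II}\ge\epsilon_0(r)-\frac{9\,\sigma_D\arccos r}{4\sqrt{2\pi}\,m}.
\tag{4.2}
$$

In model III, we also discard signal events with a hard kick. The counted decays have u ≥ r, so each component of **Σ** has variance at most 2σ_K²(1 − r³). The Gaussian fluctuations of **Σ** and **D** are independent, because both muons cross the same thickness of rock. Hence ε_III is at least the right-hand side of Eq. (4.2), evaluated at k₀ = 4.5 GeV, multiplied by

$$
e^{-2\bar n}\left[1-\exp\left(-\frac{\rho^2}{4\sigma_K^2(1-r^3)}\right)\right].
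\tag{4.3}
$$

Two corrections remain.

**Finite lifetime.** For decays before the detector, the density of u is ae^{−au}/(1 − e^{−a}), where a = L/(βγcτ). This is at least f_τ = a/(eᵃ − 1) everywhere. Conservation of E − p_z gives E − p_z ≤ m_p for the signal particle, and therefore βγ ≥ (m/m_p − m_p/m)/2. Using this minimum boost makes f_τ valid for any production mechanism.

**Correlation with the acceptance.** At fixed parent momentum, u and sin θ\* are independent. The angular and energy acceptance is non-decreasing in both variables, and so is our lower bound on the tag probability. Harris's inequality [11] states that two non-decreasing functions of independent variables have non-negative covariance. The tag therefore keeps at least a fraction f_τε of the signal accepted by the original search.

Isotropic decays favor larger sin θ\*, so the same lower bounds apply to them.

### 4.2 Limits

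Let s denote the median expected 95% CL_s limit [12] on the number of signal events.

For a peak in a bin with background b, the asymptotic limit [13] solves

$$2\left[s-b\ln(1+s/b)\right]=1.96^2 .$$

The left side is at most s²/b, so s_bump ≥ 1.96√b. Systematic uncertainties can only weaken this limit.

For the 0.5 GeV bins of Ref. [1] and the spectrum of Sec. 2.2,

$$
b\ge8.7\times10^5\,\min_{n=3,\,8}\ \frac{0.5\,(n-1)}{11}\left(\frac{11\ \text{GeV}}{m}\right)^n .
\tag{4.4}
$$

The bin integral exceeds its midpoint value by convexity. The expression is log-concave in n, so only the endpoints need checking.

In models I and II the median tagged count is zero, giving s_tag = 3.0. In model III, solving the Poisson condition P(N ≤ 33 | 33 + s) = 0.05 P(N ≤ 33 | 33) gives s_tag ≈ 13.1. The cross-section limit improves by

$$
G=\frac{\sigma_{\rm bump}}{\sigma_{\rm tag}}\ge f_\tau\,\epsilon\,\frac{s_{\rm bump}}{s_{\rm tag}} .
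\tag{4.5}
$$

The results are listed in Table 1.

| | m = 12 GeV | m = 15 GeV | m = 20 GeV |
|---|---|---|---|
| s_bump | 483 | 298 | 94 |
| f_τ | 0.87 | 0.90 | 0.92 |
| ε, model I | 0.83 | 0.86 | 0.89 |
| ε, model II | 0.32 | 0.43 | 0.55 |
| ε, model III | 0.075 | 0.164 | 0.275 |
| **G, model I** | **116** | **76** | **25** |
| **G, model II** | **44** | **38** | **15** |
| **G, model III** | **2.4** | **3.3** | **1.8** |

*Table 1: Lower bounds on the bump-hunt limit, the tag efficiency and the gain for cτ ≥ 100 m. The bump hunt is always evaluated without scattering.*

The gains scale as √b. Removing the QCD contribution from the bump hunt entirely would lower them by a factor of 3.5.

The last row understates the advantage, because hard scattering also damages the bump hunt. We estimate this to first order in λ. For muon energy fractions x₁ and x₂, the relative momentum **κ** = x₂**p**_{T1} − x₁**p**_{T2} fixes the mass through m² = κ²/(x₁x₂). Single kicks spread it about its initial value **κ**₀ with density λ(x₁² + x₂²)/(π|**κ** − **κ**₀|⁴). For κ > κ₀, the azimuthal average is at least its value at κ₀ = 0. Light pairs thus add dN/dm ≳ 4N₀λ/m³ to the spectrum. Including this in b raises the model III gains to about **9, 14 and 15**.

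**Dark Photons.** Ref. [1] finds its largest advantage over CMS, a factor of 150, at m ≈ 15 GeV and cτ ≈ 100 m. Keeping the CMS reference fixed and treating the signal as a narrow peak, this factor becomes at least **1.1×10⁴** in model I and **5.7×10³** in model II.

For absolute limits we take an efficiency of 0.02 before the tag, scaled from the 30 GeV, cτ = 1000 m entry in Table 2 of Ref. [1]. The bump hunt then reaches about 2 pb. The tag reaches about 25 fb in model I and 50 fb in model II.

**Ultimate reach.** For any Poisson analysis, the likelihood ratio of signal plus background to background alone is at least e⁻ˢ. Hence CL_s ≥ e⁻ˢ, and fewer than 3.0 signal events can never be excluded. With Eq. (3.1), every search requiring both decay muons obeys

$$
\sigma_{95}\ge\frac{3.0\,c\tau}{\mathcal L\,\ell_{\max}}=10.8\ \text{fb}\times\frac{c\tau}{100\ \text{m}}
\tag{4.6}
$$

for vector decays, wherever the target is placed. The bump hunt is about 200 times above this floor. The tag is about 2.3 times above it in model I and 4.5 times in model II.

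**Hidden Valley.** Table 1 makes no use of the production mechanism, so it also applies to the dimuon peaks of 15 and 20 GeV dark hadrons.

The factor of 1000 in Ref. [1] concerns 5 GeV dark hadrons from a 15 GeV Z′, at cτ = 10 m. For this point we give only an estimate in model I, taking a narrow Z′ and two dark hadrons with γ = 60. Each decays before the detector with probability 0.234. A pair mass above 11 GeV needs both decays, so the original efficiency is at most 0.055. At most one pair per event can exceed 11 GeV, and none exceeds 15 GeV, so s_bump ≥ 298 still holds.

The tag needs only one decay. The worst-case energy threshold of 81 GeV leaves an acceptance of 0.37, while ε₀ = 0.62 and f_τ = 0.87. The event efficiency is then at least 0.09, giving G ≳ 160. We make no claim for this point once scattering is included, since its signal has K ≤ 2.5 GeV.

### 4.3 Scope of the comparison

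The ratios to CMS refer to the inclusive collider bump hunt of Ref. [1]. **They do not establish an advantage over dedicated displaced searches** such as Refs. [3, 4].

Equation (3.1) quantifies this. The yields and efficiencies in Table 1 of Ref. [1] imply about 2×10⁴ times more Drell–Yan pairs produced in collider mode than at SHIFT. For a signal with a similar ratio, a background-free collider search beats every SHIFT dimuon search once its efficiency times cτ exceeds about ℓ_max/(2×10⁴) ≈ 0.2 mm. The collider efficiency quoted in Ref. [1] at 30 GeV corresponds to 3 cm. Any advantage of SHIFT for such signals must therefore come from triggers and backgrounds.

We have also followed Ref. [1] in treating σ and cτ as independent. For a vector produced singly through the coupling by which it decays, the standard narrow-width formula gives σ ≤ (4π²/3)Γ/m³ times a dimensionless parton luminosity. The prefactor is only 3×10⁻⁹ fb at m = 15 GeV and cτ = 100 m. The limits of both papers are therefore useful for models with separate production and decay couplings, such as Hidden Valleys.

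## 5 Summary and outlook

We have shown that the angular momentum of muons about the target separates long-lived decays from the backgrounds considered for SHIFT, with no change to the apparatus. At the most favorable Dark Photon point of the original proposal, the limit improves by a factor of at least 76 under that proposal's treatment of muons. It improves by at least 38 with Gaussian scattering, and a gain survives even if every background muon is given the hard-scattering rate of a TeV muon. The acceptance can never exceed (π/2 − 1)R/cτ for the decays considered, so further optimization of the target position can add little.

These bounds hold within the stated models. Like Ref. [1], we have omitted machine magnets, detector resolution, energy-loss fluctuations, and dimuons made by secondary hadrons or muons along the path. These effects matter more once the primary background is removed. With the model II selection at 15 GeV, the gain stays above 10 if they leave no more than about 20 events. Testing this requires a simulation of the tunnel and detector, which should also exploit the mass and vertex-quality information that we have left unused.
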